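\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\Proof}{\noindent{\bf Proof \ }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\large\bf Sizes of optimal AM-OPP three-dimensional optical orthogonal codes of weight three: a short proof by twofold triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Wang and Chang determined the size of an optimal three-dimensional $(u\times v\times w,3,1)$ optical orthogonal code with at most one pulse per spatial plane, for all $u\geq3$, $v$ and $w$. We give a shorter proof. A code is a packing of zero-sum triangles in a multigraph labelled by $Z_w$, and Petersen's matching theorem lifts twofold triple systems to such packings. Only the graphs $K_5$, $K_6$ and $K_8$ need constructions of their own, and these can be checked by hand. Of the earlier results on these codes, we use only the perfect case and the case $w=1$.

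\section{Introduction}

Optical orthogonal codes (OOCs) supply the signatures of the users of an optical code-division multiple access network. In a three-dimensional code, a pulse is a triple $(i,j,l)$, where $i$ is one of $u$ spatial planes, $j$ is one of $v$ wavelengths, and $l\in Z_w$ is a time slot. We consider codewords made of three pulses in different planes, which is the \emph{at most one pulse per plane} (AM-OPP) restriction. Such a codeword is disjoint from its own nontrivial time shifts. An \emph{AM-OPP $3$-D $(u\times v\times w,3,1)$-OOC} is a set of such codewords, none of which shares two pulses with any time shift of another. It is \emph{optimal} if it is as large as possible, and \emph{perfect} if it has $u(u-1)v^2w/6$ codewords. Throughout, $u\geq3$.

Shum settled the existence of perfect codes.

\begin{theorem}[\cite{s}]\label{shum}
For $u=3$, a perfect code exists if and only if $w$ is odd or $v$ is even. For $u\geq4$, it exists if and only if $2\mid(u-1)vw$, $3\mid u(u-1)vw$, and $v$ is even whenever $u\equiv2,3\pmod4$ and $w\equiv2\pmod4$.
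\end{theorem}

In general the size of a code is at most the Johnson bound $J=\lfloor\frac{uv}{3}\lfloor\frac{(u-1)vw}{2}\rfloor\rfloor$. Put $J^*=J-1$ in the following cases, and $J^*=J$ otherwise:
\begin{itemize}\itemsep0pt
\item[(i)] $u=3$, $v$ is odd and $4\mid w$;
\item[(ii)] $u\equiv3,6,7,10\pmod{12}$, $v$ is odd and $w\equiv2\pmod4$;
\item[(iii)] $u\equiv2,11\pmod{12}$, $vw\equiv6\pmod{12}$ and $w\equiv2\pmod4$;
\item[(iv)] $u\equiv2\pmod3$ and $(u-1)v^2w\equiv4\pmod6$;
\item[(v)] $w=2$ and $u(u-1)v^2\equiv8\pmod{12}$.
\end{itemize}
Wang and Chang proved that an optimal code always has $J^*$ codewords. Their first paper \cite{wc1} gives the upper bound and most cases with $u\not\equiv2\pmod6$. Their second paper \cite{wc2} completes the theorem, using several kinds of holey and incomplete designs and a long supplement of base blocks. The theorem is now an ingredient in the corresponding result for unrestricted two-dimensional codes \cite{swcw}.

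This paper gives a new proof of the whole theorem. It uses no result of \cite{wc1} or \cite{wc2}, and no existence theorem for holey designs. As in \cite{wc2}, Theorem \ref{shum} and the case $w=1$, due to Billington and Lindner \cite{bl}, are taken as known. The main point is that the dual graph of a twofold triple system is cubic and bridgeless, and any perfect matching in it tells us how to label the triples by $Z_w$. For even $w$, all parity defects of a connected system can be gathered into one triangle, which is then traded away when necessary. For odd $w$, the nonzero labels fall into layers that can be treated independently.

Several ingredients are borrowed. Treating the zero labels separately, leaving a hole of five groups, passing to a subgroup (Lemma \ref{sub}) and the point deletion in Lemma \ref{odd1} all occur in \cite{wc2}. The closest precedent for Lemmas \ref{port} and \ref{hole} is the work of Cameron and Pike \cite{cp}. Following Stern and Lenz, they build connected twofold systems around a hole from difference triples, and join them to the hole by one trade. We also use Walecki's Hamilton cycles, the standard quasigroup and zero-sum constructions of triple systems (see \cite{cr}), and the language of gain graphs \cite{z}.

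Section 2 restates the problem and proves the upper bound. Section 3 treats twofold systems and Section 4 the three small graphs. The main result is proved in Section 5 and translated back to codes in Section 6.

\section{Combinatorial description}

For a simple graph $H$, let $H(v)$ be the graph on $V(H)\times Z_v$ in which $(x,p)$ and $(y,q)$ are adjacent when $xy\in E(H)$. The sets $\{x\}\times Z_v$ are its \emph{groups} and the sets $V(H)\times\{p\}$ are its \emph{levels}. We identify $H$ with level $0$. If $H$ splits into triangles, then so does $H(v)$, by means of a Latin square. The symbol $H-H'$ denotes deletion of edges.

The multigraph $H[w]$ has $w$ edges over each edge $xy$ of $H$, one for each $g\in Z_w$. That edge has \emph{gain} $g$ from $x$ to $y$ and gain $-g$ from $y$ to $x$. The \emph{sum} of a triangle is the sum of the gains around it. A triangle of sum $0$ is a \emph{block}. If $w=2h$, a triangle of sum $h$ is an \emph{$h$-triangle}. A \emph{digon} is a pair of parallel edges, and its \emph{gap} is the difference of their gains, up to sign. A \emph{packing} is a set of edge-disjoint blocks, and its \emph{leave} is the set of unused edges. A multigraph \emph{decomposes} if it has a packing with empty leave.

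\emph{Switching} at a vertex adds a constant to all gains into that vertex. It preserves sums and gaps. By switching we can add any prescribed constants to the gains over the edges of a forest of $H$. In particular, a triangle can be carried to any other with the same vertices and sum.

Regard a pair (plane, wavelength) as a vertex of $K_u(v)$. A codeword with pulses at $x,y,z$ at times $l,l',l''$ gives the block with gains $l'-l$, $l''-l'$, $l-l''$. Two codewords share two pulses after a shift exactly when their blocks share an edge. So codes correspond to packings of $K_u(v)[w]$. These are the $w$-cyclic $3$-GDPs of type $(vw)^u$ of \cite{wc1,wc2}.

Let $m=\binom u2v^2$, so that $K_u(v)[w]$ has $mw$ edges. If $(u-1)vw$ is odd, let $\ell=\ell(u,v,w)$ be the integer in $[uv/2,\,uv/2+2]$ congruent to $mw$ modulo $3$. Otherwise let $\ell=0,4,2$ according as $mw\equiv0,1,2\pmod3$, with two exceptions:
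\begin{itemize}\itemsep0pt
\item replace $0$ by $3$ if $m$ is odd and $w\equiv2\pmod4$, or if (i) holds;
\item replace $2$ by $5$ if $m$ is even and $w=2$.
\end{itemize}

\begin{lemma}\label{bound}
We have $J^*=(mw-\ell)/3$, and every leave in $K_u(v)[w]$ has at least $\ell$ edges.
\end{lemma}

\Proof The size of a leave is congruent to $mw$ modulo $3$, and its degrees have the parity of $(u-1)vw$. If this number is odd, the leave has at least $uv/2$ edges, and $J^*=J=\lfloor(mw-uv/2)/3\rfloor$.

If it is even, then $J=\lfloor mw/3\rfloor$, and cases (i)--(iii), (iv) and (v) are exactly those with $\ell=3$, $4$ and $5$, respectively. A leave with even degrees is not a single edge, and if it has two edges it is a digon. For even $w$ there are $mw/2$ edges of odd gain, and each block contains an even number of them. This excludes the empty leave when $mw/2$ is odd, and a digon when $w=2$ and $m$ is even. In case (i), direct the edges cyclically between the three groups. The total gain is $3v^2w/2\neq0$ in $Z_w$, so the leave is not empty. \qed

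It remains to find a packing whose leave has $\ell$ edges. Theorem \ref{shum} provides one exactly when $\ell=0$. The other results that we quote concern ordinary graphs and designs.

\begin{theorem}[\cite{bl}; see also {\cite[Theorem 1.1]{gcf}} and \cite{hcf}]\label{bl}
The graph $K_u(v)$ has a triangle packing that leaves $\ell(u,v,1)$ edges. If $(u-1)v$ is odd and $\ell(u,v,1)=uv/2+2$, the leave can be taken to be the disjoint union of a star $K_{1,5}$ and a matching.
\end{theorem}

\begin{lemma}\label{classic}
$(1)$ {\rm(Petersen, Sch\"onberger \cite{sch})} Every edge of a bridgeless cubic multigraph lies in a perfect matching. Hence any given edge is also avoided by some perfect matching.

$(2)$ {\rm(Skolem, O'Keefe; see \cite{cr})} For each $t\geq1$, one of $[1,3t]$ and $[1,3t+1]\setminus\{3t\}$ splits into triples with $g+g'=g''$. Hence for odd $w$, the set $[1,(w-1)/2]$ contains $\lfloor(w-1)/6\rfloor$ disjoint triples with $g+g'\equiv\pm g''\pmod w$.

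$(3)$ {\rm(see \cite{lr})} For $n\equiv1\pmod6$, $K_n$ splits into triangles. For $n\equiv5\pmod6$, it splits into triangles and one $K_5$. Idempotent quasigroups exist for all orders other than $2$.
\end{lemma}

\begin{corollary}\label{path}
In the second part of Theorem \ref{bl}, some leave of the same size contains a path $axb$ whose vertices lie in three different groups.
\end{corollary}

\Proof Let $x$ be the centre of the star, and suppose that its five neighbours lie in one group $A$. Only $v-5$ vertices of $A$ remain, so some $x'$ in the group of $x$ is matched to a vertex $b_0\notin A$. Follow the triangles $xb_0b_1$, $x'b_1b_2$, $xb_2b_3,\ldots$ of the packing. The $b_i$ form a path in a union of two matchings, and it can stop only at a leaf of the star. Interchange $x$ and $x'$ in these triangles. In the new leave, $x$ is joined to $b_0$ and to four vertices of $A$. \qed

\begin{lemma}\label{sub}
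If $K_u[vw]$ has a leave with $n$ edges, then $K_u(v)[w]$ has a leave with $vn$ edges.
\end{lemma}

\Proof The edges and blocks of $K_u[vw]$ are the orbits under $Z_{vw}$ of the edges and triangles of $K_u(vw)$. Each splits into $v$ orbits under the subgroup of order $w$. \qed

\section{Twofold triple systems}

A \emph{twofold system} of $H$ is a multiset $T$ of triangles of $H$, called \emph{triples}, that covers every edge twice. It is \emph{oriented} if its triples are directed cyclically so that every edge is used once in each direction. A \emph{wheel} with \emph{hub} $z$ and \emph{rim} the cycle $a_1a_2\ldots a_n$ consists of the triples $za_ia_{i+1}$, $i\in Z_n$.

The \emph{dual} $T^*$ is the cubic multigraph on $T$ in which each edge of $H$ joins the two triples containing it. We call $T$ \emph{connected} if $T^*$ is connected. The edges of $H$ at a vertex $x$ form disjoint cycles of $T^*$, the \emph{cycles around $x$}. So $T^*$ has no bridge, and therefore has a perfect matching. This is a set $S\subseteq E(H)$ containing exactly one edge of every triple.

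A \emph{port} of $T$ consists of three distinct, pairwise nonadjacent vertices $x,y,z$ such that $T$ contains triples $xab$, $ybc$, $zca$, and some cycle of $T^*$ contains $bc$ but neither $ab$ nor $ca$.

\subsection{Lifting to $Z_w$}

\begin{lemma}\label{lift}
Let $w=2h$, let $T$ be a connected twofold system of $H$, and let $\tau_0\in T$. Then $H[w]$ has a packing whose leave is empty or is an $h$-triangle over $\tau_0$. If $T$ is a union of wheels and the number of edges of $H$ lying on rims is even, then $H[w]$ decomposes.
\end{lemma}

\Proof Take any perfect matching $S$ of $T^*$. Direct each edge $e\notin S$ and choose $s_e\in Z_w$. Give the gains $s_e+[0,h-1]$ over $e$ to one of its triples, and the other $h$ gains to the other. A triple $xzy$ with $xy\in S$ now owns an interval $\alpha+[0,h-1]$ of gains from $x$ to $z$, and an interval $\beta+[0,h-1]$ from $z$ to $y$. Form the blocks with gains
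\[
\alpha+i\ \text{ on }x\to z,\qquad \beta+i\ \text{ on }z\to y,\qquad \alpha+\beta+2i\ \text{ on }x\to y\qquad(0\leq i<h).
\]
Over $xy$ they use all the gains of one parity. Call $xy$ \emph{bad} if its two triples use the same parity. If no edge is bad, we have a decomposition.

Adding $1$ to $s_e$ changes the parity used by both triples on $e$. The graph obtained from $T^*$ by contracting $S$ is connected. By making such changes along its paths, we can cancel the bad edges in pairs and move a last one, if there is one, into $\tau_0$. In that event replace $\alpha+i$ by $\alpha+i+1$ in the blocks over $\tau_0$, and omit $i=h-1$. This corrects the parity. The unused gains are $\alpha$, $\beta+h-1$ and $\alpha+\beta-1$, and they form an $h$-triangle.

For a union of wheels, let $S$ be the set of rim edges. On each spoke $z\to a_i$, give $[0,h-1]$ to $za_ia_{i+1}$ and $[h,2h-1]$ to $za_{i-1}a_i$. Every triple then has $\alpha+\beta=(1-h)+h=1$. So all edges of $S$ are bad, and if their number is even they cancel completely. \qed

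\begin{lemma}\label{port}
Let $w=2h$, and let $H$ have a connected twofold system with a port $x,y,z$. If $H[w]$ does not decompose, then $H[w]\cup\Delta$ decomposes for every $h$-triangle $\Delta$ on $x,y,z$.
\end{lemma}

\Proof Carry out the preceding construction with $\tau_0=xab$ and $bc\notin S$. Take the edge over $ab$ in the leave, and the edge over $ca$ in some block over $zca$. Exactly one edge $f$ over $bc$ completes them to a block.

We may assume that $f$ lies in a block over $ybc$. If it does not, add $h$ to all gains over the edges of the cycle in the definition of a port. Each triple has no edge or two edges on this cycle, so sums are preserved. Nothing changes over $ab$ and $ca$, while the two intervals over $bc$ are interchanged.

Now remove these two blocks over $zca$ and $ybc$, and add the block over $abc$. The leave becomes a hexagon $xbycza$ of total gain $h$. The edges that complete its paths $xby$, $ycz$, $zax$ to blocks therefore form an $h$-triangle, and switching carries it to $\Delta$. \qed

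For odd $w$, a set $S\subseteq E(H)$ and $g\neq0$, the \emph{layer} $L_g=L_{-g}$ consists of the edges of gain $\pm g$ over $S$ and the edges of gain $\pm g/2$ over $E(H)\setminus S$. The layers $L_1,\ldots,L_{(w-1)/2}$ partition the edges of nonzero gain in $H[w]$.

\begin{lemma}\label{layer}
If $w$ is odd and $S$ is a perfect matching in the dual of an oriented system of $H$, then every layer decomposes, with one block over each triple.
\end{lemma}

\Proof Following the direction of each triple, take gain $g$ on its edge in $S$ and gain $-g/2$ on its other two edges. \qed

\subsection{Existence}

\begin{lemma}\label{inflate}
Let $T$ be a connected twofold system of $H$, where $H=K_3$ or some triple is disjoint from some edge $xy$. Then $H(v)$ has a connected twofold system, with a port lying over any given port of $T$.
\end{lemma}

\Proof Fix a triple $\tau_0$, to be chosen below. Replace each triple by all labellings of its vertices by $Z_v$ with sum $0$, except that for $\tau_0$ the sum is to be $1$. This is a twofold system of $H(v)$, and its dual is a covering graph of $T^*$. Ports lift, because the preimage of a cycle is a union of cycles.

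For connectedness, it suffices to connect all the labellings $(p,q)$ of the edge $xy$, which is arbitrary if $H=K_3$. Going once along the cycle around $x$ through $xy$ sends $(p,q)$ to $(p,q+\sigma)$ if the cycle is even, and to $(p,\sigma-p-q)$ if it is odd. Here $\sigma=\pm1$ if $\tau_0$ is on the cycle, and $\sigma=0$ if not. The same holds around $y$, with $p$ and $q$ interchanged.

If one of these two cycles is even, as happens for $K_3$, choose $\tau_0$ to contain $xy$. Then one coordinate can be changed freely, and hence so can the other.

If both are odd, choose $\tau_0$ disjoint from $xy$. The two cycles then generate all permutations of $p,q,-p-q$. Moreover $T^*-\tau_0$ is connected, and crossing its triples preserves the multiset $\{p,q,-p-q\}$. So all labelled edges with the same multiset are connected. Crossing $\tau_0$ moves a unit from one entry of the multiset to another, and such moves connect all multisets of sum $0$. \qed

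\begin{lemma}\label{hole}
Let $u\geq7$ and $u\neq8,12$. For some $r$ with $3\leq r<u$, the graph $K_u-K_r$ has a connected twofold system with a port in $K_r$.
\end{lemma}

\Proof $(1)$ $u=2r+1$. Let the vertices of $K_r$ be $z_j$, $j\in Z_r$, and let the others be $Z_r\cup\{\infty\}$. Let $F_j$ consist of the edges $ab$ with $a+b=j$ and the edges $a\infty$ with $2a=j$. The reflections $a\mapsto j-a$ and $a\mapsto j+1-a$ generate all translations, so $F_j\cup F_{j+1}$ is a Hamilton cycle on $Z_r\cup\{\infty\}$. Make it the rim of a wheel with hub $z_j$. Consecutive wheels share at least two rim edges. Hence the system is connected, and $z_1,z_3,z_2$ form a port with $(a,b,c)=(0,1,2)$.

$(2)$ $u$ is even. Write $u=6t+4s+4$ with $t\geq1$ and $s\in\{0,1,2\}$. Put $r=2s+3$, and let the vertices outside $K_r$ be $Z_N$, where $N=6t+2s+1$. Their differences are $1,\ldots,3t+s$.

Take the zigzag path $t+1,\,2t,\,t+2,\,2t-1,\ldots$ on $[t+1,2t]$ and its translate by $t$, and join corresponding ends. This is a cycle on $[t+1,3t]$, a double edge if $t=1$, in which each of the lengths $1,\ldots,t$ occurs twice. Let $\{k,k+1\}$ and $\{k',k'+1\}$ be its edges of length $1$, and delete the first. The triples $\{i,i+p,i+q\}$, with $pq$ on the remaining path, form \emph{fan $i$}. The $N$ fans cover the edges of differences $1,k,k+1$ once, and the other edges of difference at most $3t$ twice.

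To \emph{join} a vertex to a difference $d$ is to form its triples with all edges of difference $d$. Join vertices $x,y,z$ of $K_r$ to $1,k+1,k$, respectively. The triples so far are connected, since every fan meets the wheel of $x$ in an edge, and every triple through $y$ or $z$ meets a fan in an edge.

Each remaining difference $d\in[3t+1,3t+s]$ is coprime to $N$. Join two further vertices $z',z''$ of $K_r$ to it, which gives two wheels. To connect them to the rest, interchange $z$ and $z'$ in the four triples on the sides of the parallelogram $d,\,2d,\,2d+k,\,d+k$. (For $s=2$ the two parallelograms have no common side.) The result is still a twofold system. The triple $\{z',d,d+k\}$ meets both a fan and $\{z',0,d\}$ in an edge, and the wheel of $z''$ links all triples on edges of difference $d$. So the system is connected.

For the port take $(a,b,c)=(1,0,k+1)$. Its three sides form triples with three different vertices of $K_r$. The required cycle runs from $\{y,0,k+1\}$ to $\{y,k+1,2k+2\}$, through fan $k+1$, along the wheel of $x$, and back through fan $0$. It uses no edge of difference $k$. Its two edges of difference $1$ start at $k'$ and $k'+k+1$, both in $[1,N-1]$, so it avoids $\{0,1\}$. \qed

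\begin{lemma}\label{levels}
Let $H=K_u(v)$ if $3\mid v$, and $H=K_u(v)-K_u$ otherwise.

$(1)$ $H$ has an oriented system.

$(2)$ If $u=5$, then $H$ splits into triangles.

$(3)$ If $u\in\{5,8\}$ and $w$ is even, then $H[w]$ decomposes.
\end{lemma}

\Proof Consider the nonconstant multisets $\{p,q,r\}$ in $Z_v$ with sum $1$ if $3\mid v$, and with sum $0$ otherwise. Name the entries so that $r\neq p,q$. To each multiset attach the subgraph formed by the edges whose ends have levels $p,q$, or $q,r$, or $r,p$. These subgraphs partition $H$, and we treat them one at a time.

Given an idempotent quasigroup on $V(K_u)$, take the directed triples
\begin{equation}\label{quasi}
\big((x,p),\ (y,q),\ (x\circ y,r)\big),\qquad x\neq y.
\end{equation}
If $p=q$, they form an oriented system. If $p\neq q$, they split the subgraph into triangles, and we take each in both directions. This proves (1). For (2), use $x\circ y=(x+y)/2$ in $Z_5$. When $p=q$, each triangle then occurs twice and we keep one copy.

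For (3), regard $V(K_u)$ as a field with primitive element $\mu$. Make each $(z,r)$ the hub of a wheel. Its rim has the edges $(z+x,p)(z+\mu x,q)$ for $x\neq0$, and also the edges $(z+x,p)(z+\mu^2x,q)$ if $p\neq q$. Each rim is a single cycle, and each edge with levels $p,q$ lies on exactly two rims. The affine group is $2$-transitive on the hubs, so any two wheels share an edge. The number of rim edges is $\binom u2$ or $u(u-1)$, which is even, and Lemma \ref{lift} applies. \qed

\section{The graphs $K_5$, $K_6$ and $K_8$}

\begin{example}\label{small}\rm
$(1)$ The \emph{bipyramid} is a connected oriented system of $K_5-e$. It consists of two oppositely directed wheels, whose hubs are the ends of $e$ and whose common rim is the remaining triangle. Let $S\subset E(K_5)$ consist of a triangle and the edge disjoint from it. For every $e\in S$, each triple of the bipyramid contains exactly one edge of $S$.

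$(2)$ The triples $\{\infty,i,i+1\}$ and $\{i,i+1,i+3\}$, $i\in Z_5$, form a connected twofold system of $K_6$.

$(3)$ Take the wheels with hubs $5,6,7$ and directed rims
\[
(0,3,2,1,4),\qquad(1,3,0,2,4),\qquad(3,1,2,0,4),
\]
together with the triple $(2,3,4)$. These form a connected oriented system of a graph with $24$ edges. Adding $(5,6,7)$ and $(7,6,5)$ gives an oriented system of $K_8-e$, where $e=01$. Let $S$ consist of $45,46,47,56$ and the six edges within $\{0,1,2,3\}$. Each triple contains exactly one edge of $S$. By permuting $0,1,2,3$ we can make $e$ any of those six edges, without changing $S$.
\end{example}

\begin{lemma}\label{k5}
Let $w\geq4$. If $w\equiv1\pmod3$, then $K_5[w]$ has a leave consisting of two digons of gap $1$ over adjacent edges. If $w\equiv2\pmod3$, it has a leave consisting of one digon of gap $2$.
\end{lemma}

\Proof For $i\in Z_5$, let $e_i$ be the arc $i\to i+1$ and $f_i$ the arc $i\to i+2$. Fix $\sigma\in Z_w$. Label each edge by its gain, increased by $\sigma$ over the three arcs $e_4,f_3,f_4$ that wrap around. The following are then blocks:
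\begin{align*}
A_i(\alpha,\beta)&:\ \text{labels }\alpha,\ \beta,\ \alpha+\beta\text{ over }e_i,\ e_{i+1},\ f_i;\\
B_i(\alpha,\beta)&:\ \text{labels }\alpha,\ \beta,\ \sigma-\alpha-\beta\text{ over }f_{i+1},\ f_{i+3},\ e_i.
\end{align*}

$(1)$ $w=3k+1$. Put $\sigma=k+1$. The blocks $A_i(-2j,j)$ and $B_i(j,k+j)$, for all $i$ and $1\leq j\leq k$, use every nonzero label once. Add $A_0(0,0)$ and $A_2(0,0)$, and replace $A_3(-2k,k)$ by $B_3(0,0)$. This leaves the labels $0,k$ over $e_4$ and $0,-k$ over $f_3$. Multiplying all gains by $3$ makes both gaps $1$.

$(2)$ $w\equiv2\pmod3$. Put $\sigma=0$. For all $i$, take $A_i(-2g,g)$ for $g=4,7,\ldots,w-4$, and $B_i(g+1,g+2)$ for $g=1,4,\ldots,w-4$. Over $f_i$ these use the labels $2,\ldots,w-2$. Over $e_i$ they use $4,7,\ldots,w-4$ and $-5,-8,\ldots,-(2w-5)$, that is, all labels but $\pm1,\pm2$. Add the blocks
\[
\begin{array}{llllll}
A_0(2,-2),&A_1(1,-2),&A_2(2,-2),&A_3(1,-2),&A_4(2,-1),&B_0(1,1),\\
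&A_1(-1,1),&A_2(-1,2),&A_3(-1,1),&A_4(-1,1),&B_1(-1,-1).
\end{array}
\]
Only the labels $\pm1$ over $f_0$ remain. \qed

\begin{lemma}\label{k6}
For odd $w$, $K_6[w]$ has a leave with three edges.
\end{lemma}

\Proof Let $w=2k+1$, and take a perfect matching $S$ in the dual of Example \ref{small}(2). Give weight $k+1$ to the edge-disjoint triples $\infty01$, $\infty23$, $134$, $024$, and weight $k$ to the others. Over each edge, assign to its two triples disjoint arithmetic progressions of gains, with lengths equal to their weights. Use step $2$ over $S$ and step $1$ elsewhere. Exactly three edges of $K_6[w]$ are unassigned. The edges assigned to a triple $\tau$ form triangles with gains $\alpha+i$, $\beta+i$, $\gamma-2i$, all with the same sum $\kappa_\tau$.

Adding $\delta$ to the gains over one edge changes two of the $\kappa_\tau$ by $\pm\delta$. Working along a spanning tree of the dual, we make them all zero except $\kappa_{013}$. The triples $(i,i+1,i+3)$ form a $5$-cycle of the dual, in which neighbours traverse their common edge in the same direction. Adding $\delta,-\delta,\delta,-\delta,\delta$ along this cycle changes only $\kappa_{013}$, by $2\delta$. Since $w$ is odd, it too can be made zero. \qed

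\begin{lemma}\label{k8}
Let $w=2h\geq4$ and $3\nmid w$. Then $K_8[w]$ has a leave consisting of one or two digons, over different edges, with gaps other than $h$.
\end{lemma}

\Proof For $w=4$, regard edges and blocks as orbits under $+8$ of pairs and triples in $Z_{32}$. Take all translates of $\{0,1,13\}$, $\{0,3,9\}$, $\{0,5,15\}$ and $\{0,7,18\}$, and the triples $\{j,j+2,j+4\}$ with $j\equiv0,1\pmod4$. The pairs $\{j,j+4\}$ with $j\equiv2,3\pmod4$ remain, and they form two digons of gap $1$.

Now let $h\geq4$. Put $\theta=0$ if $h$ is odd, and $\theta=h$ if $h$ is even. Name the vertices $x,y,a_i,b_i$ $(i\in Z_3)$, and let $Y$ consist of the $36$ edges with the following gains:
\[
\begin{array}{lll}
x\to a_i:\ 1,\qquad& x\to b_i:\ 1,\qquad& a_{i+1}\to a_i:\ 1+\theta,\\
y\to a_i:\ 1,& y\to b_i:\ 2,& b_{i+1}\to b_i:\ 1,\\
a_i\to b_i:\ 0,\ 1+\theta,\qquad& a_i\to b_{i+1}:\ \theta,\ 1,\qquad& a_i\to b_{i+2}:\ \theta,\ 1.
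\end{array}
\]
For $s=0,1$, split $Y$ into the set $D_s$ of the following twelve triangles, where $j=i+s$ and the parities refer to gains:
\[
\begin{array}{ll}
xa_ib_j\ \ (a_ib_j\text{ even}),& a_ib_jb_{j+1}\ \ (a_ib_j\text{ odd},\ a_ib_{j+1}\text{ even}),\\
ya_ib_{j-1}\ \ (a_ib_{j-1}\text{ odd}),\qquad& a_ia_{i-1}b_{j+1}\ \ (a_ib_{j+1}\text{ odd},\ a_{i-1}b_{j+1}\text{ even}).
\end{array}
\]
The triangles of $D_0$ are blocks, and those of $D_1$ have sum $\theta$.

For a triangle of $D_1$, take the edges parallel to its sides and of the same parities. After switching and halving the gains, they form a copy of $K_3[h]$. This copy has a packing that leaves just the given triangle. For odd $h$ use the blocks $(g,g,-2g)$ with $g\neq0$. For even $h$ apply Lemma \ref{lift} to a doubled triple; the leave is nonempty by Lemma \ref{bound}. Take these twelve packings together with $D_0$.

What remains is two copies of $K_5[h]$. The first consists of the edges of even gain on $x,y,a_0,a_1,a_2$. The second lies on $x,y,b_0,b_1,b_2$, with odd gains at $y$ and even gains elsewhere. Pack both by Lemma \ref{k5}. These two packings can be permuted and switched independently. If $h\equiv2\pmod3$, this leaves two digons of gap $4$, which we place over different edges.

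If $h\equiv1\pmod3$, it leaves four digons of gap $2$. Place three of them so that their gains are $\theta,\theta+2$ on $x\to a_0$ and on $x\to b_0$, and $0,2$ on $x\to b_1$. Together with the blocks $xa_0b_0$ and $a_0b_0b_1$ of $D_0$, they form four blocks through $x$, with gains from $x$ equal to
\[
(1,\theta+2)\text{ and }(\theta,\theta)\text{ to }(a_0,b_0),\qquad(\theta+2,2)\text{ to }(a_0,b_1),\qquad(1,0)\text{ to }(b_0,b_1).
\]
One digon of gap $2$ is left. \qed

\section{Main result}

\subsection{The case of even $w$}

Let $w=2h$. For an edge $e$, let $e+h$ be the parallel edge whose gain differs from that of $e$ by $h$.

\begin{lemma}\label{even}
The multigraph $K_u(v)[w]$ has a leave of one of the following kinds:

{\rm(A)} at most one $h$-triangle, together with at most one digon if $w=2$;

{\rm(B)} at most four edges, including some edge $e$ but not $e+h$.
\end{lemma}

\Proof We use induction on $u$, starting with $u\in\{3,4,5,6,8,12\}$. For $u=3,6$, apply Lemmas \ref{inflate} and \ref{lift} to a doubled triple or to Example \ref{small}(2). For $u=4,12$, and for $u=5,8$ with $3\mid vw$, we have $\ell=0$ and Theorem \ref{shum} applies.

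For $u=5,8$ with $3\nmid vw$, Lemma \ref{levels}(3) reduces the problem to $v=1$. If $w\geq4$, Lemmas \ref{k5} and \ref{k8} give kind (B). If $w=2$, apply Lemma \ref{lift} to the components of the systems in Example \ref{small}(1) and (3). The component with $24$ edges leaves no $h$-triangle, because it carries an even number of edges of odd gain. So we obtain kind (A).

For any other $u$, take $r$ from Lemma \ref{hole} and put $H=K_u(v)-K_r(v)$. By Lemma \ref{inflate}, $H$ has a connected twofold system with a port in $K_r(v)$. All vertices of $K_r(v)$ have the same neighbours in $H$, so any three of them can be made a port. Pack $K_r(v)[w]$ by induction, with leave $L$. If $H[w]$ decomposes we are done, so suppose that it does not.

Let $L$ be of kind (A). If it has an $h$-triangle, Lemma \ref{port} removes it. If it has none, Lemma \ref{lift} adds one. Either way the new leave is of kind (A).

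Let $L$ be of kind (B). Then $e+h$ lies in a block. Replacing $e+h$ by $e$ turns that block into an $h$-triangle, which Lemma \ref{port} removes. The new leave is $L$ with $e$ replaced by $e+h$, and it is of kind (B). \qed

\begin{corollary}\label{evencor}
For even $w$, $K_u(v)[w]$ has a leave with $\ell$ edges.
\end{corollary}

\Proof By Theorem \ref{shum} we may assume that $\ell\geq2$. Every leave has $\ell$ or at least $\ell+3$ edges, so one with at most four edges has $\ell$. The only larger leave in Lemma \ref{even} is a digon and an $h$-triangle, with $w=2$. It has an even number of edges of odd gain, so $m$ is even and $\ell=5$. \qed

\subsection{The case of odd $w$}

\begin{lemma}\label{odd1}
If $w$ is odd and $(u-1)v$ is even, then $K_u(v)[w]$ has a leave with $\ell$ edges.
\end{lemma}

\Proof By Theorems \ref{shum} and \ref{bl}, we may assume that $u\equiv2\pmod3$, $3\nmid vw$ and $w\geq5$. If $u$ is odd, then $K_u$ splits into triangles and one $K_5$. If $u$ is even, then $v$ is even and $K_u(2)$ splits in this way: take such a splitting of $K_{2u+1}$ and delete a vertex outside the $K_5$, together with its triangles.

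Hence $K_u(v)$ splits into triangles and one $K_5(v)$ or $K_5(v/2)$. By Lemma \ref{levels}(2), it splits into triangles and one $K_5$. Over each triangle use the blocks $(g,g,-2g)$, $g\in Z_w$, and over the $K_5$ use Lemma \ref{k5}. Two or four edges remain. \qed

From now on $u$ is even and $v,w$ are odd, so we need a leave with at most $uv/2+2$ edges. The edges of gain $0$ form a copy of $K_u(v)$, which we pack separately. Write $u=3k+s$ with $0\leq s\leq2$. Then $K_u$ is the union of $K_k(3)$ and $k$ copies of $K_{3+s}$ through $s$ common vertices. Unless $u\in\{6,8\}$, the graph $K_k(3)$ is edgeless or has an oriented system by Lemma \ref{levels}(1).

\begin{lemma}\label{odd2}
If $(u-1)vw$ is odd and $3\mid m$, then $K_u(v)[w]$ has a leave with $\ell$ edges.
\end{lemma}

\Proof For $u=6$, use Lemmas \ref{k6} and \ref{sub}. Otherwise $K_u(v)$ has an oriented system. If $3\mid v$, this is Lemma \ref{levels}(1). If not, then $s\leq1$, and we combine that lemma with the above splitting of $K_u$, using a doubled triple on each $K_3$ or a tetrahedron on each $K_4$. Cover the edges of nonzero gain by Lemma \ref{layer}, and pack the rest by Theorem \ref{bl}. \qed

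\begin{lemma}\label{odd3}
If $(u-1)vw$ is odd and $3\nmid m$, then $K_u(v)[w]$ has a leave with $\ell$ edges.
\end{lemma}

\Proof Here $u\equiv2\pmod6$ and $v\equiv\pm1\pmod6$. Lemmas \ref{levels}(1) and \ref{layer} cover the edges of nonzero gain over $K_u(v)-K_u$.

\emph{The layers over $K_u$.} We choose $S\subseteq E(K_u)$, containing a triangle $\Delta$, an edge $xy$ and a path $abc$ disjoint from $xy$, with the following property. Whenever $e=xy$ or $e\in\Delta$, the graph $K_u-e$ has an oriented system with exactly one edge of $S$ in each triple, and this system can be chosen to contain whichever of $yab$, $xbc$ we wish.

For $u=8$, use Example \ref{small}(3) with $\Delta=012$, $xy=01$ and $(a,b,c)=(5,4,6)$. Each of $0,1,2,3$ is next to $4$ on some rim, and the three hubs can be assigned to the rims in any order. For $u\geq14$, split $K_u$ into $K_k(3)$, one $K_5$ containing $xy$, and $k-1$ copies of $K_5-xy$. On $K_k(3)$ let $S$ be a perfect matching in the dual of an oriented system. On the $K_5$ let it be $xy$ and the opposite triangle $\Delta$. On each $K_5-xy$ let it be the rim of the bipyramid, and let $abc$ be one of these rims.

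By Lemma \ref{layer}, each layer $L_g$ of $K_u[w]$ can be packed so as to leave only the digon with gains $\pm g$, over $xy$ or over any chosen side of $\Delta$. For each triple $g,g',g''$ of Lemma \ref{classic}(2), put the three digons over the three sides of $\Delta$, where they form two blocks. There remain $j\leq2$ layers $L_{g_1},\ldots,L_{g_j}$, where $w\equiv2j+1\pmod6$. Put their digons over $xy$.

\emph{Two exchanges.} If $j\geq1$, let the packing of $L_{2g_1}$ contain a block over $yab$. Its gains from $y$ to $a$ and $b$ are $g_1$ and $-g_1$, in some order. So this block, the first digon, and the edges $xa,xb$ of gain $0$ can be rearranged into two blocks, over $xya$ and $xyb$. If $j=2$, let the packing of the different layer $L_{2g_2}$ contain a block over $xbc$. It gives a second exchange of the same kind, using the second digon and the edges $yb,yc$ of gain $0$.

\emph{The edges of gain $0$.} Since $m\equiv1$ and $uv/2\equiv v\pmod3$, Theorem \ref{bl} leaves $uv/2+\epsilon$ of these edges, where $\epsilon=0$ if $v\equiv1\pmod6$ and $\epsilon=2$ if $v\equiv5\pmod6$. The whole leave has $uv/2+\epsilon+2j$ edges, so three cases remain.

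$(1)$ $\epsilon=2$, $j=2$. Then $vw\equiv1\pmod6$, and the case $\epsilon=j=0$ gives a leave with $u/2$ edges in $K_u[vw]$. Apply Lemma \ref{sub}.

$(2)$ $\epsilon=2$, $j=1$. By Corollary \ref{path} and an automorphism of $K_u(v)$, we may assume that the edges $xa,xb$ of gain $0$ are unused. The first exchange gains one block.

$(3)$ $\epsilon=0$, $j=2$. Split the complete graph on $Z_v$ into triangles $pqr$, and cover the edges of gain $0$ between different levels by (\ref{quasi}). Pack each level so as to leave a perfect matching. In level $0$, take an unused edge and a third vertex. The two edges joining them lie in triangles that meet only in that vertex. After relabelling this packing of level $0$, the unused edge is $ac$ and the triangles are $xab$ and $ybc$. Remove these two triangles, make both exchanges, and add the triangle $abc$ with gains $0$. This gains one block.

In cases (2) and (3) the leave now has $uv/2+1$ edges. \qed

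\begin{theorem}\label{main}
For all positive integers $v,w$ and $u\geq3$, a largest packing of $K_u(v)[w]$ has exactly $J^*$ blocks. Equivalently, an optimal $w$-cyclic $3$-GDP of type $(vw)^u$ has $J^*$ base blocks.
\end{theorem}

\Proof Lemma \ref{bound} gives the upper bound. It is attained by Corollary \ref{evencor} and Lemmas \ref{odd1}--\ref{odd3}. \qed

\section{Concluding remarks}

By the correspondence in Section 2, Theorem \ref{main} is the theorem of Wang and Chang.

\begin{theorem}
For all positive integers $v,w$ and $u\geq3$, an optimal AM-OPP $3$-D $(u\times v\times w,3,1)$-OOC has exactly $J^*$ codewords.
\end{theorem}

As noted in \cite{wc2}, the case $v=1$ gives the size of an optimal two-dimensional $(u\times w,3,1)$-OOC with at most one pulse per wavelength.

\end{document}
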